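\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
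\title{Acyclic cluster monomials are generalized minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An acyclic cluster algebra is the coordinate ring of a Coxeter double Bruhat cell in a Kac-Moody group.
  Rupel, Stella, and Williams proved that a cluster monomial is the restriction of a principal generalized minor whenever its $\bfg$-vector belongs to the doubled Cambrian fan.
  We give a short proof of their theorem.
  Each seed determines a Gaussian decomposition of a generic point of the cell, whose outer factors are invisible to the minor and whose diagonal factor records the cluster.
  Since the Cambrian fan plays no role in the argument, the conclusion holds for all cluster monomials in every symmetrizable type.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the derived subgroup of a symmetrizable Kac-Moody group, and let $c=s_1\cdots s_n$ be a Coxeter element.
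These data define an acyclic cluster algebra $\cA_{dp}(c)$ with doubled principal coefficients, which is isomorphic to the ring of regular functions on
\[
  G^{c,c^{-1}}=B_+\dot cB_+\cap B_-\dot c^{-1}B_-
\]
\cite{BFZ05,YZ08,Wil13,RSW16}.
The $\bfg$-vector of a cluster monomial may be read as a weight $\lambda$ of $G$.
Representation theory attaches other functions to the same weight.
If $\lambda$ is extremal in a weight representation $V$, pick a nonzero $v_\lambda\in V_\lambda$ and a projection $\pi_\lambda:V\to\kk v_\lambda$ which kills the other weight spaces.
The function $\Delta_{V,\lambda}(g)=\pi_\lambda(gv_\lambda)/v_\lambda$ is called a principal generalized minor.

\begin{theorem}
  \label{thm:minor}
  Let $x_{\lambda;c}\in\cA_{dp}(c)$ be a cluster monomial with $\bfg$-vector $\lambda$, and let $V$ be a weight representation of $G$ in which $\lambda$ is extremal.
  For every choice of $v_\lambda$ and $\pi_\lambda$, the restriction of $\Delta_{V,\lambda}$ to $G^{c,c^{-1}}$ equals $x_{\lambda;c}$.
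\end{theorem}

For $\lambda$ in the doubled $c$-Cambrian fan, and hence for all cluster monomials in finite and affine types, this is the main result of Rupel, Stella, and Williams \cite[Theorems 1.1 and 1.2]{RSW19}.
Cluster variables had been treated earlier by Yang and Zelevinsky \cite{YZ08} in finite type, and in \cite{RSW16} in the preprojective, postinjective, and some affine regular cases.
Outside the doubled Cambrian fan, Theorem~\ref{thm:minor} supplies the identity predicted by \cite[Conjecture 1.2]{RSW16} for every $V$ in which $\lambda$ is extremal.
We do not address whether $V$ can be chosen with finite-dimensional weight spaces, as the conventions there require.

We deduce Theorem~\ref{thm:minor} from a statement in which no representation appears.
Up to a torus factor, a generic point of the cell is
\begin{equation}
  \label{eq:g}
  g=x_{\ol1}(\bar t_1)\cdots x_{\ol n}(\bar t_n)\,x_n(t_n)\cdots x_1(t_1).
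\end{equation}
Regard $g$ as a formal power series in the $t_i$ and $\bar t_i$, and put $y_i=t_i\bar t_i$.
The $\bfc$-vectors of a seed $\Sigma$ are real roots, and we let $\fn_\Sigma$ be the Lie algebra generated by their root spaces.
The formal groups $\cG(\fn_\Sigma)$ and $\cH$, attached to $\fn_\Sigma$ and to the Cartan subalgebra, are defined in Section~\ref{sec:formal} along with the transpose $\top$.

\begin{theorem}
  \label{thm:gauss}
  Let $\Sigma$ be a seed with $\bfg$-vectors $\rho_1,\dots,\rho_n$ and $F$-polynomials $F_1,\dots,F_n$.
  Then $g=u^\top hu$ for some $u\in\cG(\fn_\Sigma)$ and $h\in\cH$, and $h^{\rho_j}=F_j(y)$ for all $j$.
\end{theorem}

If $\lambda$ lies in the cone spanned by the $\rho_j$, then $u$ fixes $v_\lambda$ and $u^\top$ fixes $\pi_\lambda$.
The minor is therefore $h^\lambda$, whatever $V$ may be.
For instance, take $G=SL_3$ and the seed with $\bfg$-vectors $\omega_1,-\omega_2$ and $\bfc$-vectors $\alpha_1,-\alpha_2$.
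With $d=1+y_2$ we have
\[
  g=x_{\ol1}(\bar t_1)x_2(t_2/d)\cdot d^{-\alpha_2^\vee}\cdot x_{\ol2}(\bar t_2/d)x_1(t_1),
\]
and the middle factor displays the two $F$-polynomials $1$ and $1+y_2$.

The proof in \cite{RSW19} constructs two families of maps between cells, one changing the Coxeter element and one lowering the rank.
It computes their effect on frozen variables, cluster variables, and minors, using results of \cite{RuSt17} on denominator vectors and $F$-polynomials, and concludes by a double induction on the rank and on the length of a sortable element.
None of these steps is needed here.
The element $g$ stays fixed, a Gaussian decomposition of it exists for formal reasons, and the exchange relation is a single identity in $SL_2$.
Beyond the setup of the problem and the basic formulas of \cite{FZ07}, we quote one result from cluster theory: the numerical description of $\bfc$-vectors in Theorem~\ref{thm:framework}.
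For Cambrian seeds it is due to Reading and Speyer \cite{RS16}, and it already underlies the properties of the Cambrian fan used in \cite{RSW19}.
Speyer and Thomas \cite{ST13} established it for all seeds.

\subsection*{Perspective from wall-crossing}
Two ingredients of the proof have well-known models.
Factoring an element of a pro-unipotent group according to the sign of a linear functional, and comparing the results across a wall, is the method of Kontsevich and Soibelman \cite{KS14}; see also \cite{GHKK18}.
Proposition~\ref{prop:split} is a Lie-theoretic version of the Hall algebra identity which splits the sum of all quiver representations along a torsion pair \cite{Rei03,Nag13,Bri17}.
We prove what we need directly.
The step that ties these ideas to minors is Proposition~\ref{prop:support}: the Bruhat cell containing $g$ forces its Gaussian factors to be built from the two halves of this splitting.

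\subsection*{Organization}
Section~\ref{sec:cells} fixes notation and sets up formal factorizations.
In Section~\ref{sec:split} we split the upper triangular half of $g$ along an arbitrary seed.
Both theorems are proved in Section~\ref{sec:main}.

\section{Coxeter double Bruhat cells}
\label{sec:cells}

In this section we restate Theorem~\ref{thm:minor} as an identity of polynomials and introduce the groups of power series in which it will be checked.

\subsection{Recollections on minors and seeds}
We work over an algebraically closed field $\kk$ of characteristic zero.
Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be the Lie algebra of $G$, with Cartan matrix $(a_{ij})$ and Chevalley generators $e_i,f_i$.
Put $x_i(t)=\exp(te_i)$ and $x_{\ol\imath}(t)=\exp(tf_i)$.
The algebra $\fg$ is graded by the root lattice $Q=\bigoplus\ZZ\alpha_i$, whose nonnegative part we call $Q_+$.
Using the invariant form, we identify the coroot of a real root $\beta$ with $\beta^\vee=2\beta/(\beta,\beta)$, so that $(\alpha_i^\vee,\alpha_j)=a_{ij}$.
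The weight lattice is $P=\Hom(Q^\vee,\ZZ)$, where $Q^\vee=\bigoplus\ZZ\alpha_i^\vee$, and its standard basis is $\omega_1,\dots,\omega_n$.
For $\gamma\in Q$ we denote the weight $(\cdot,\gamma)$ again by $\gamma$.

Let $\top$ be the anti-involution of $\fg$ which fixes $\fh$ and exchanges $e_i$ with $f_i$.
For a real root $\beta$, call $e\in\fg_\beta$ \newword{normalized} if $[e,e^\top]=\beta^\vee$.
In this case $f=e^\top$ is normalized too, and multiplying $2\times2$ matrices gives
\begin{equation}
  \label{eq:sl2}
  \exp(pe)\exp(qf)=\exp(qf/d)\;d^{\beta^\vee}\exp(pe/d),
  \qquad d=1+pq.
\end{equation}

A weight representation $V=\bigoplus_{\mu\in P}V_\mu$ of $G$ is an integrable $\fg$-module.
As in \cite{Kas94,RSW19}, the weight $\lambda$ is \newword{extremal} if each vector of $V_\lambda$ is a highest- or lowest-weight vector for the $\mathfrak{sl}_2$ of each real root.

The \newword{Euler form} is the bilinear form with $E(\alpha_i^\vee,\alpha_j)$ equal to $a_{ij}$ for $i>j$, to $1$ for $i=j$, and to $0$ for $i<j$.
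It satisfies $E(\gamma,\delta)+E(\delta,\gamma)=(\gamma,\delta)$.
Define linear maps $\varepsilon,B_c:Q\to P$ by
\begin{equation}
  \label{eq:euler}
  \varepsilon(\gamma)=E(\gamma,\cdot),
  \qquad
  B_c\gamma=E(\cdot,\gamma)-E(\gamma,\cdot)=\gamma-2\varepsilon(\gamma).
\end{equation}
Explicitly, $\varepsilon(\alpha_j)=\omega_j+\sum_{i<j}a_{ij}\omega_i$.

The initial exchange matrix of $\cA_{dp}(c)$ is the matrix of $B_c$ with two identity matrices placed below it.
Denote the initial cluster variables by $x_{\omega_i;c}$ and the frozen variables by $z_i,z_{\ol\imath}$.
The exchange relations are those for principal coefficients, with $z_iz_{\ol\imath}$ as the $i$-th coefficient.
Elements
\[
  x_{\ol1}(\bar t_1)\cdots x_{\ol n}(\bar t_n)\,a\,x_n(t_n)\cdots x_1(t_1),
\]
with $a$ in the maximal torus and $t_i,\bar t_i\in\kk^\times$, are dense in $G^{c,c^{-1}}$.
On them the isomorphism $\cA_{dp}(c)\cong\kk[G^{c,c^{-1}}]$ reads
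\[
  x_{\omega_i;c}=a^{\omega_i},\qquad z_i=t_ia^{\varepsilon(\alpha_i)},\qquad z_{\ol\imath}=\bar t_ia^{\varepsilon(\alpha_i)}
\]
\cite[Theorem 2.13 and Equation (3.10)]{RSW16}.
By \cite[Corollary 6.3]{FZ07}, a cluster monomial with $\bfg$-vector $\lambda$ and $F$-polynomial $F_\lambda$ thus takes the value $a^\lambda F_\lambda(\hat y)$, where $\hat y_i=z_iz_{\ol\imath}\,a^{B_c\alpha_i}=t_i\bar t_ia^{\alpha_i}$.
Moving $a$ to the far left replaces $\bar t_i$ by $\bar t_ia^{\alpha_i}$, and there $a$ contributes the factor $a^\lambda$ to the minor.
Theorem~\ref{thm:minor} is therefore equivalent to the identity
\begin{equation}
  \label{eq:goal}
  \Delta_{V,\lambda}(g)=F_\lambda(y)
\end{equation}
for the element \eqref{eq:g}.
For cluster variables of finite type this is \cite[Theorem 1.12]{YZ08}.

Given a seed $\Sigma$, we write $(b_{ij})$ for the square part of its exchange matrix, $\beta_j\in Q$ for its $\bfc$-vectors, $\rho_j\in P$ for its $\bfg$-vectors, and $F_j$ for its $F$-polynomials.
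The data of a second seed $\Sigma'$ carry primes.

\begin{theorem}[\cite{RS16,ST13}]
  \label{thm:framework}
  Every seed $\Sigma$ has the following properties.
  \begin{enumerate}
    \item The $\beta_j$ are real roots, $\rho_i(\beta_j^\vee)=\delta_{ij}$, and $b_{ij}=E(\beta_i^\vee,\beta_j)-E(\beta_j,\beta_i^\vee)$.
    \item The indices can be ordered so that $E(\beta_i,\beta_j)=0$ whenever $i$ precedes $j$.
    \item If $\beta_k$ is positive, then $E(\beta_k,\beta_j)\le0$ for all $j\ne k$.
  \end{enumerate}
\end{theorem}

In the language of the sources, \cite{ST13} constructs a complete reflection framework.
Part (1) is then its Root condition together with \cite[Theorem 1.1]{RS16}, while (2) and (3) are contained in the Euler conditions (E1)--(E3) of \cite[Section 2.2]{RS16}.
We call an order as in (2) \newword{admissible}.
By (1), the $\beta_j^\vee$ form a basis of $Q^\vee$ and $B_c\beta_k=\sum_jb_{jk}\rho_j$.

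A mutation $\Sigma\to\Sigma'$ in direction $k$ is \newword{green} if $\beta=\beta_k$ is positive.
Every mutation is green or is the inverse of a green one.
For a green mutation, with $[m]_+=\max(m,0)$, the rules of \cite{FZ07} are
\begin{gather}
  \beta'_k=-\beta,\qquad \beta'_j=\beta_j+[b_{kj}]_+\beta\quad(j\ne k),\qquad \rho_k+\rho'_k=\sum_j[-b_{jk}]_+\rho_j,
  \label{eq:cg}\\
  F_kF'_k=\prod_jF_j^{[-b_{jk}]_+}+y^\beta\prod_jF_j^{[b_{jk}]_+},
  \label{eq:F}
\end{gather}
and $\rho_j$, $F_j$ are unchanged for $j\ne k$.
At the initial seed $\beta_j=\alpha_j$, $\rho_j=\omega_j$, and $F_j=1$.

\subsection{Formal factorizations}
\label{sec:formal}
If a Lie algebra $\fa$ is graded by the positive integers, $\exp\fa$ denotes the group of exponentials of elements of its completion.
We use two standard facts.

\begin{lemma}
  \label{lem:formal}
  If $\fa$ is the vector space direct sum of graded subalgebras $\fa_1,\dots,\fa_r$, then multiplication $\exp\fa_1\times\cdots\times\exp\fa_r\to\exp\fa$ is a homeomorphism.
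  If some homogeneous subspaces generate $\fa$, then the exponentials of their elements generate a dense subgroup of $\exp\fa$.
\end{lemma}
\begin{proof}
  In each degree, the logarithm of a product is the sum of the logarithms of the factors, up to terms determined by lower degrees.
  The factors can thus be found uniquely, one degree at a time.
  For the second claim, the leading terms of logarithms of elements of the subgroup are closed under brackets and under sums within a degree.
  They therefore include all homogeneous elements, and we can again approximate degree by degree.
\end{proof}

The lemma will be applied in two settings.
First, for a seed $\Sigma$, the subalgebra $\fn_\Sigma$ generated by the $\fg_{\beta_j}$ is graded by giving each $\beta_j$ degree one.
At the initial seed it is $\fn_+$.
In general
\[
  \fn_\Sigma=\fn_\Sigma^+\oplus\fn_\Sigma^-,\qquad \fn_\Sigma^\pm=\fn_\Sigma\cap\fn_\pm.
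\]
The completion of a $Q$-graded subalgebra $\fa\subset\fn_\Sigma$ is $\prod_\gamma\fa_\gamma$, so $\exp\fa$ does not depend on which $\fn_\Sigma$ containing $\fa$ is used to define it.

Second, for any $Q$-graded subalgebra $\fa\subset\fg$ we use the total degree in $t,\bar t$ to define
\[
  \cG(\fa)=\exp\bigoplus_{\substack{\gamma,\delta\in Q_+\\ \gamma+\delta\ne0}}t^\gamma\bar t^{\,\delta}\fa_{\gamma-\delta}
  \ \subset\ U(\fg)[[t,\bar t]].
\]
Abbreviate $\cN_\pm=\cG(\fn_\pm)$ and $\cH=\cG(\fh)$.
The elements of $\cH$ are the products $\prod d_i^{\alpha_i^\vee}$ in which each $d_i\in\kk[[y]]$ has constant term $1$, and they normalize every $\cG(\fa)$.
Extend $\top$ to an anti-involution of $\cG(\fg)$ by letting it exchange $t_i$ with $\bar t_i$.
It fixes $g$ and every element of $\cH$.

For $N\in\exp\fn_+$ and $h\in\cH$, let $N[h]\in\cN_+$ be the result of multiplying the component of $N$ of weight $\gamma$ by $t^\gamma h^{-\varepsilon(\gamma)}$, for each $\gamma$.
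The map $N\mapsto N[h]$ is a homomorphism.
Setting
\[
  X=\exp(e_n)\cdots\exp(e_1)\in\exp\fn_+,
\]
we have $g=X[1]^\top X[1]$.
The next lemma is a formal counterpart of the parametrization of the cell $B_+\cap B_-\dot c^{-1}B_-$ in \cite{FZ99}.

\begin{lemma}
  \label{lem:bruhat}
  If $h\in\cH$ and $w\in\cN_+$ satisfy $hw\in\cN_-\,g\,\cN_-$, then $w=X[h]$.
\end{lemma}
\begin{proof}
  Let $S$ be the union of the sets $\cN_-hX[h]$ over $h\in\cH$.
  It contains $g$, and it is closed because $\cG(\fg)\cong\cN_-\times\cH\times\cN_+$.
  By uniqueness of this decomposition, it is enough to show that $S\cN_-\subset S$.
  By Lemma~\ref{lem:formal}, we need only multiply by $x_{\ol\imath}(r)$ with $r\in\bar t_i\kk[[y]]$.

  Write $X[h]=x_n(\tau_n)\cdots x_1(\tau_1)$ and $d=1+\tau_ir$.
  Since $f_i$ commutes with $e_j$ for $j\ne i$, Equation~\eqref{eq:sl2} gives
  \[
    X[h]\,x_{\ol\imath}(r)=x_{\ol\imath}(r/d)\,d^{\alpha_i^\vee}x_n(\tau'_n)\cdots x_1(\tau'_1),
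  \]
  where $\tau'_j/\tau_j$ is $d^{-a_{ij}}$ for $j>i$, is $d^{-1}$ for $j=i$, and is $1$ for $j<i$.
  In all cases this ratio is $(d^{\alpha_i^\vee})^{-\varepsilon(\alpha_j)}$.
  Hence $hX[h]\,x_{\ol\imath}(r)\in\cN_-h'X[h']$ with $h'=hd^{\alpha_i^\vee}$.
\end{proof}

\section{Splitting along a seed}
\label{sec:split}

The goal of this section is to cut $X$ into two factors adapted to a given seed.
The idea is to form the analogue of $X$ with $\bfc$-vectors in place of simple roots.
A green mutation removes one factor from the left end of this product and adds the opposite factor at the right end.

\begin{proposition}
  \label{prop:split}
  For every seed $\Sigma$ we have $X=LR$ with $L^\top\in\exp\fn_\Sigma^-$ and $R\in\exp\fn_\Sigma^+$.
  For each positive $\bfc$-vector $\beta$ of $\Sigma$, the component of $\log R$ in $\fg_\beta$ is normalized.
\end{proposition}

We first record two consequences of Theorem~\ref{thm:framework}.
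The second is a numerical form of \cite[Lemma 4.18]{ST13}.

\begin{lemma}
  \label{lem:commute}
  Let $\gamma=\pm\beta_i$ and $\delta=\beta_j$ with $i\ne j$.
  If $(\gamma,\delta)\ge0$, then $[\fg_\gamma,\fg_\delta]=0$.
\end{lemma}
\begin{proof}
  We have $(\gamma+\delta,\gamma+\delta)>(\gamma,\gamma)>0$.
  If $\gamma+\delta$ were a root, it would be real \cite[Proposition 5.2]{Kac90} and its coroot would lie in $Q^\vee$.
  But the coefficient of $\gamma^\vee$ in that coroot is $(\gamma,\gamma)/(\gamma+\delta,\gamma+\delta)$, which is not an integer.
\end{proof}

\begin{lemma}
  \label{lem:order}
  Let $\Sigma\to\Sigma'$ be a green mutation in direction $k$, and let $\beta=\beta_k$.
  The other indices can be arranged into lists $I,J,K$ so that $(I,k,J,K)$ is admissible for $\Sigma$, $(I,J,k,K)$ is admissible for $\Sigma'$, and
  \begin{enumerate}
    \item $(\beta,\beta_j)\le0$ for $j\in I\cup J$, while $(\beta,\beta_j)\ge0$ for $j\in K$;
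    \item $\beta'_j=\beta_j$ for $j\in I\cup K$, while $\beta'_j=s_\beta\beta_j$ for $j\in J$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $m_j=[b_{kj}]_+$, so that $\beta'_j=\beta_j+m_j\beta$ for $j\ne k$, and note that $E(\beta,\beta^\vee)=1$.
  Let $I$ list the indices preceding $k$ in an admissible order for $\Sigma$.
  For $j\in I$ we have $b_{kj}=(\beta^\vee,\beta_j)=E(\beta^\vee,\beta_j)\le0$, and so $m_j=0$.

  List the indices outside $I$ as they occur in an admissible order for $\Sigma'$, and call the result $(J,k,K)$.
  For $j\in J\cup K$ we have $E(\beta,\beta_j)=0$, whence $b_{kj}=-(\beta^\vee,\beta_j)$.
  If $j\in J$, then $0=E(\beta'_j,\beta^\vee)=(\beta^\vee,\beta_j)+m_j$.
  If $j\in K$, then $0=E(\beta^\vee,\beta'_j)=m_j$.
  This proves (1) and (2).

  For $i\in I$, the functional $E(\beta_i,\cdot)$ kills all $\beta_j$ with $j\notin I$, hence all $\beta'_j$ with $j\notin I$.
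  Thus $(I,J,k,K)$ is admissible for $\Sigma'$.
  For $\Sigma$, it remains to consider $i$ preceding $j$ in $(J,K)$.
  Then $i\in J$ or $j\in K$, and in either case
  \[
    E(\beta_i,\beta_j)=E(\beta'_i,\beta_j)=E(\beta'_i,\beta'_j)-m_jE(\beta'_i,\beta)=0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
  Given normalized vectors $\xi_j\in\fg_{\beta_j}$, let $X_\Sigma\in\exp\fn_\Sigma$ be the product of the $\exp\xi_j$, taken from right to left in an admissible order.
  The order chosen is immaterial: if two admissible orders disagree on $i,j$, then $(\beta_i,\beta_j)=0$ and the factors commute by Lemma~\ref{lem:commute}.
  Write $X_\Sigma=X_\Sigma^+X_\Sigma^-$ with $X_\Sigma^\pm\in\exp\fn_\Sigma^\pm$, and let $\sigma$ be the automorphism $\xi\mapsto-\xi^\top$ of $\fg$.
  We claim that the $\xi_j$ can be chosen so that
  \begin{equation}
    \label{eq:claim}
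    \sigma(X_\Sigma^-)\,X_\Sigma^+=X\qquad\text{in }\exp\fn_+.
  \end{equation}
  We may then take $L=\sigma(X_\Sigma^-)$ and $R=X_\Sigma^+$, since comparing terms of degree one shows that the component of $\log X_\Sigma^+$ at a positive $\beta_j$ is $\xi_j$.

  At the initial seed take $\xi_j=e_j$.
  Now let $\Sigma\to\Sigma'$ be as in Lemma~\ref{lem:order}, and put $e=\xi_k$ and $f=e^\top$.
  The automorphism
  \[
    s=\exp(\ad f)\exp(-\ad e)\exp(\ad f)=\exp(-\ad e)\exp(\ad f)\exp(-\ad e)
  \]
  lifts $s_\beta$ and commutes with $\sigma$, so it preserves normalized vectors.
  Set $\xi'_k=-f$, set $\xi'_j=s\xi_j$ for $j\in J$, and set $\xi'_j=\xi_j$ otherwise.
  This is a bijection between the choices for $\Sigma$ and those for $\Sigma'$.
  We show that it preserves the left side of \eqref{eq:claim}; the claim then passes across mutations in both directions.

  By Lemmas~\ref{lem:commute} and~\ref{lem:order}, the vector $\xi_j$ commutes with $f$ for $j\in I\cup J$ and with $e$ for $j\in K$.
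  We may therefore define
  \[
    \zeta_j=
    \begin{cases}
      \xi_j=\exp(-\ad f)\xi'_j&\text{if $j\in I$;}\\
      \exp(-\ad e)\xi_j=\exp(-\ad f)\xi'_j&\text{if $j\in J$;}\\
      \exp(-\ad e)\xi_j=\xi'_j&\text{if $j\in K$.}
    \end{cases}
  \]
  These vectors lie in $\fn_\Sigma\cap\fn_{\Sigma'}$.
  Let $Z$ be the product of the $\exp\zeta_j$ from right to left in the order $(I,J,K)$.
  Moving $\exp(e)$ to the left end of $X_\Sigma$, and $\exp(-f)$ to the right end of $X_{\Sigma'}$, gives
  \[
    X_\Sigma=\exp(e)\,Z,\qquad X_{\Sigma'}=Z\exp(-f).
  \]
  Factor $Z=Z^+Z^-$ with $Z^\pm\in\exp(\fn_\Sigma^\pm\cap\fn_{\Sigma'}^\pm)$.
  Since $\beta$ is positive and $\sigma(-f)=e$, the left side of \eqref{eq:claim} equals $\sigma(Z^-)\exp(e)Z^+$ for both seeds.
\end{proof}

\section{Cluster monomials}
\label{sec:main}

The two propositions of this section together make up Theorem~\ref{thm:gauss}.
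The first locates the outer factors of $g$ and the second computes the middle one.

A linear map $\theta:Q\to\mathbb{R}$ splits $\fg$ into subalgebras $\fg_{\theta<0}$, $\fg_{\theta=0}$, and $\fg_{\theta>0}$.
We refer to the resulting unique factorization of $g$ in $\cG(\fg_{\theta<0})\,\cG(\fg_{\theta=0})\,\cG(\fg_{\theta>0})$ as its \newword{$\theta$-decomposition}.

\begin{proposition}
  \label{prop:support}
  Let $\Sigma$ be a seed, and let $X=LR$ be as in Proposition~\ref{prop:split}.
  There are unique $h\in\cH$ and $u\in\cG(\fn_\Sigma)$ with $g=u^\top hu$.
  Moreover, $u\in R[h]\,\cG(\fn_\Sigma^-)$.
\end{proposition}
\begin{proof}
  Choose an injective $\theta$ which is positive on every $\beta_j$.
  Then $\fg_{\theta=0}=\fh$ and $\fn_\Sigma\subset\fg_{\theta>0}$, which gives uniqueness.
  Because $g^\top=g$, the $\theta$-decomposition has the form $g=u^\top hu$ with $u\in\cG(\fg_{\theta>0})$.
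  Factor $u$ in two ways:
  \[
    u=u_+u_-=w_-w_+,\qquad u_\pm,w_\pm\in\cG(\fg_{\theta>0}\cap\fn_\pm).
  \]
  Using the first for $u$ and the second for $u^\top$, we get
  \[
    g=w_+^\top\cdot h\,(h^{-1}w_-^\top h)\,u_+\cdot u_-.
  \]
  The outer factors lie in $\cN_-$, so Lemma~\ref{lem:bruhat} yields
  \[
    (h^{-1}w_-^\top h)\,u_+=X[h]=L[h]\,R[h].
  \]
  Both ends are factorizations in $\cG(\fg_{\theta<0})\,\cG(\fg_{\theta>0})$, and so they agree.
  Thus $u_+=R[h]$ and $w_-=h^{-1}L[h]^\top h$, and both belong to $\cG(\fn_\Sigma)$.
  It follows that
  \[
    w_+u_-^{-1}=w_-^{-1}u_+\in\cG(\fn_\Sigma)=\cG(\fn_\Sigma^+)\,\cG(\fn_\Sigma^-).
  \]
  Factorizations in $\cN_+\cN_-$ are unique, so $u_-\in\cG(\fn_\Sigma^-)$.
\end{proof}

\begin{proposition}
  \label{prop:diagonal}
  The element $h$ of Proposition~\ref{prop:support} satisfies $h^{\rho_j}=F_j(y)$ for all $j$.
\end{proposition}
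\begin{proof}
  At the initial seed $u=X[1]$ and $h=1$.
  Let $\Sigma\to\Sigma'$ be a green mutation in direction $k$, with $\beta=\beta_k$ and decompositions $g=u^\top hu=u'^\top h'u'$.
  Define $\theta$ by $\theta(\beta)=0$ and $\theta(\beta_j)=\theta(\beta'_j)=1$ for $j\ne k$.
  Then $\theta$ is positive on every root of $\fn_\Sigma$ except $\beta$, and on every root of $\fn_{\Sigma'}$ except $-\beta$.
  In particular $\fn_\Sigma^-\subset\fg_{\theta>0}$.
  Propositions~\ref{prop:split} and~\ref{prop:support} now show that
  \[
    u\in\exp\big(t^\beta h^{-\varepsilon(\beta)}e\big)\,\cG(\fg_{\theta>0}),
    \qquad
    u'\in\cG(\fg_{-\beta})\,\cG(\fg_{\theta>0})
  \]
  for some normalized $e\in\fg_\beta$.
  Reading off the middle factor of the $\theta$-decomposition of $g$ in two ways, we obtain
  \[
    h\,\exp\big(\bar t^{\,\beta}h^{\beta-\varepsilon(\beta)}e^\top\big)\exp\big(t^\beta h^{-\varepsilon(\beta)}e\big)
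    \in\cG(\fg_\beta)\,h'\,\cG(\fg_{-\beta}).
  \]
  Equation~\eqref{eq:sl2} for the root $-\beta$, together with \eqref{eq:euler}, gives
  \[
    h'=h\,\big(1+y^\beta h^{B_c\beta}\big)^{-\beta^\vee}.
  \]
  Recall that $\rho'_j(-\beta^\vee)=\delta_{jk}$ and $B_c\beta=\sum_jb_{jk}\rho_j$.
  Hence $(h')^{\rho'_j}=h^{\rho_j}$ for $j\ne k$, and by \eqref{eq:cg}
  \[
    h^{\rho_k}(h')^{\rho'_k}
    =h^{\rho_k+\rho'_k}\big(1+y^\beta h^{B_c\beta}\big)
    =\prod_j(h^{\rho_j})^{[-b_{jk}]_+}+y^\beta\prod_j(h^{\rho_j})^{[b_{jk}]_+}.
  \]
  This is the relation \eqref{eq:F}.
  The proposition therefore holds for $\Sigma$ if and only if it holds for $\Sigma'$, and so it holds for all seeds.
\end{proof}

It remains to let this decomposition act on a representation.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
  Let $\Sigma$ be a seed in whose cluster $x_{\lambda;c}$ is a monomial, with exponents $m_j\ge0$.
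  Then $\lambda=\sum m_j\rho_j$ and $F_\lambda=\prod F_j^{m_j}$.
  Since $\lambda$ is extremal and $\lambda(\beta_j^\vee)=m_j\ge0$, the root space $\fg_{\beta_j}$ kills $V_\lambda$.
  In an integrable $\mathfrak{sl}_2$-module, the raising operator maps each nonnegative weight space onto the next.
  So $V_{\lambda+\beta_j}=0$, and $\pi_\lambda$ vanishes on $\fg_{-\beta_j}V$.

  Now let $g=u^\top hu$ act on $V[[t,\bar t]]$.
  The $\fg_{\beta_j}$ generate $\fn_\Sigma$, so $uv_\lambda=v_\lambda$ and $\pi_\lambda u^\top=\pi_\lambda$.
  By Proposition~\ref{prop:diagonal},
  \[
    \Delta_{V,\lambda}(g)=h^\lambda=\prod_jF_j(y)^{m_j}=F_\lambda(y).
  \]
  Both ends are polynomials in $t$ and $\bar t$, and we have proved \eqref{eq:goal}.
\end{proof}

\begin{remark}
  Extremality was used for only $n$ roots.
  The conclusion holds for any vector $v_\lambda$ of weight $\lambda$ and any projection $\pi_\lambda$ as in the introduction, provided that $\fg_{\beta_j}v_\lambda=0$ and $\pi_\lambda(\fg_{-\beta_j}V)=0$ for the $\bfc$-vectors of one seed containing $x_{\lambda;c}$.
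\end{remark}

\end{document}
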